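\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{kor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Y}{{\rm Y}}
\newcommand{\Yd}{{\rm Y}^{\circ}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\tc}{{\rm tr}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
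\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title[Critical level modules associated with difference opers]{Critical level modules for double Yangians associated with difference opers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the irreducible integrable modules at the critical level for the double of the Yangian of an arbitrary simple Lie algebra, at the numerical value $h=1$ of the deformation parameter. They are determined by the action of the quantum Feigin--Frenkel center, and the central characters which occur are exactly the unramified difference opers. Every integrable module with a given central character is a direct sum of copies of one irreducible module.
\end{abstract}

\maketitle

\section{Introduction}

Affine vertex algebras have a large center at the critical level, which Feigin and Frenkel \cite{FF} identified with the algebra of functions on opers. The search for its quantum counterpart began with Reshetikhin and Semenov-Tian-Shansky \cite{RS}, who built central elements from $R$-matrices. Frenkel and Reshetikhin \cite{FR1,FR2} related these elements to a difference Miura transformation and to $q$-characters. For the quantum vertex algebras of Etingof and Kazhdan \cite{EK}, the center was determined in types $A$ and $B$ in \cite{JKMY,BJK}. Bagnoli and Ko\v{z}i\'{c} \cite{BK,BK2} used deformed modules to turn it into commutative families in generalized Yangians and reflection algebras. These works construct and apply central elements. We ask how far the quantum center determines the representations.

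In the classical theory, the answer is due to Frenkel and Gaitsgory \cite{FG1,FG2}. The central character gives a bijection
\begin{equation}\label{classical}
\left\{\begin{array}{c}\text{irreducible $\g[[t]]$-integrable}\\ \text{$\widehat{\g}$-modules of critical level}\end{array}\right\}
\longleftrightarrow
\left\{\begin{array}{c}\text{unramified opers}\\ \text{on the punctured disc}\end{array}\right\},
\end{equation}
and the integrable modules with a fixed central character are semisimple. This is the spherical case of the local geometric Langlands correspondence.

We prove the same statement for double Yangians. The quantum vertex algebras above are defined over $\CC[[h]]$, and the matrix $T^+(u)$ of the dual Yangian is expanded at $u=0$. We set $h=1$. The relations then involve finite shifts of $u$, so we expand $T^+(u)$ at all points of the lattice $\frac12\ZZ$. In invariant terms, the dual Yangian is replaced by the algebra $\Yd$ of matrix coefficients of finite-dimensional modules for the Yangian $\Y=\Y(\g)$. The center acts on each irreducible integrable module by a family of Laurent series $\chi_{i,z}(\ve)$, one for each fundamental $\Y$-module $U_{i,z}$. We call such a family an {\em unramified difference oper} if, on every finite set of indices, it is a Miura transform
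\begin{equation}\label{miura}
\chi_{i,z}(\ve)=\chi_q(U_{i,z})\Big|_{Y_{j,x}=\gamma_{Y_{j,x},\lambda}(\ve)\,y_{j,x}(\ve)},\qquad y_{j,x}(\ve)\in\CC[[\ve]]^\times .
\end{equation}
Here $\chi_q$ is the $q$-character, $\lambda$ is a fixed tuple of Drinfeld polynomials, which we call the {\em conductor}, and $\gamma$ is the scalar factor of the $R$-matrix.

Our main result, Theorem \ref{main}, holds for every simple Lie algebra $\g$. It states that {\em the central character is a bijection from the irreducible integrable modules at the critical level to the unramified difference opers, and that every integrable module with a central character is semisimple.} The irreducible module of conductor $\lambda$ is the central quotient of the module induced from the simple $\Y$-module $L(\lambda)$.

The proof does not use \eqref{classical}, and the setting differs from the classical one in two ways. There is no grading by the Sugawara operator, and the finite-dimensional $\g$-modules are replaced by a tensor category which is neither semisimple nor braided. Every simple object of this category occurs as a conductor.

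The paper is arranged as follows. Section \ref{sec2} recalls the facts on Yangians which we need, and Section \ref{sec3} introduces the modules and the center. In Section \ref{sec4}, we compute the self-extensions of induced modules. This step is modeled on the role of the Frenkel--Teleman theorem \cite{FT} in \cite{FG1}, but the method is different: we show that inverting the transfer matrices of certain Kirillov--Reshetikhin modules reduces the problem to a commutative group. We rely on the truncation of Hernandez and Leclerc \cite{HL}. Tensoring with large Kirillov--Reshetikhin modules is suggested by the theory of prefundamental modules \cite{HJ,FH,HZ}. In Section \ref{sec5}, we recover the lowest $\Y$-submodule of a module from its central character, in the spirit of Vogan's lowest $K$-types \cite{Vo}. Section \ref{sec6} contains the classification and its application to the vacuum module.

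\section{Preliminaries}\label{sec2}

In this section, we fix the notation and collect known results. Those which were proved for quantum loop algebras hold for Yangians by the equivalence of Gautam and Toledano Laredo \cite{GT}, which preserves the underlying spaces and matches the $\ell$-weights.

\subsection{Finite-dimensional modules}
Let $\g$ be a complex simple Lie algebra with simple roots $\alpha_i$, $i\in I$. We normalize the form so that the integers $d_i=(\alpha_i,\alpha_i)/2$ are coprime. Let $\Y$ be its Yangian at $h=1$, with Drinfeld series $x_i^\pm(u)$, $\xi_i(u)$. The coefficients of the $\xi_i(u)$ generate a commutative subalgebra $\Y^0$. We write $V(\ve)$ for the pullback of a module $V$ along $u\mapsto u-\ve$.

A vector $m$ is {\em singular} if all $x_i^+(u)$ annihilate it. For singular $m$ and arbitrary $n$, we have by \cite[Lemma 2.5]{HZ}
\begin{equation}\label{cop}
\begin{gathered}
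\xi_i(u)(n\ot m)=\xi_i(u)n\ot\xi_i(u)m,\qquad x_i^+(u)(n\ot m)=x_i^+(u)n\ot m,\\
x_i^-(u)(n\ot m)=x_i^-(u)n\ot\xi_i(u)m+n\ot x_i^-(u)m.
\end{gathered}
\end{equation}
The anti-automorphism which fixes $\xi_i(u)$ and exchanges $x_i^\pm(u)$ defines a duality on finite-dimensional modules. It preserves $\ell$-weights and reverses tensor products.

A {\em point} is a pair $(i,z)\in I\times\frac12\ZZ$. The words left and right refer to $z$. We use the $\ell$-weights
$$
(Y_{i,z})_j(u)=\Big(\frac{u-z+d_i/2}{u-z-d_i/2}\Big)^{\delta_{ij}},\qquad
(A_{i,s})_j(u)=\frac{u-s+(\alpha_i,\alpha_j)/2}{u-s-(\alpha_i,\alpha_j)/2}.
$$
Thus $A_{i,s}$ is the product of $Y_{i,s-d_i/2}Y_{i,s+d_i/2}$ and of factors $Y_{j,z}^{-1}$ with $|z-s|<d_i/2$. We write $\mu\leqslant\lambda$ if $\lambda\mu^{-1}$ is a product of the $A_{i,s}$. The {\em height} of a monomial is the pairing of its weight with the sum of the positive coroots.

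Let $L(\lambda)$ be the simple module attached to a dominant monomial $\lambda$ in the $Y_{i,z}$, and let $U_{i,z}=L(Y_{i,z})$. The finite-dimensional modules with composition factors $L(\lambda)$ form a rigid tensor category $\Cc$. By \cite{Kn,FR2,FM}, its Grothendieck ring $K_0$ is the polynomial ring in the classes $[U_{i,z}]$, and $\chi_q$ is a ring homomorphism. The $\ell$-weights of $L(\lambda)$ are $\leqslant\lambda$, and those of $U_{i,z}$ involve no points to the left of $z$.

The Drinfeld series act on objects of $\Cc$ by rational functions \cite{GT}. By the relation between $\xi_j$ and $x_i^\pm$, the principal part of $x_i^\pm(u)$ at $u=s$ multiplies generalized $\ell$-weights by $A_{i,s}^{\pm1}$.

The {\em window} $w=[a,b]$ is the set of points $(i,z)$ with $a\leqslant z\leqslant b$. The dominant monomials in the points of $w$ form an order ideal. Hence the corresponding simple modules generate a Serre subcategory $\Cc_w$ which is closed under tensor products.

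The Kirillov--Reshetikhin modules are $M_i[z,z']=L(Y_{i,z}Y_{i,z+d_i}\cdots Y_{i,z'})$. With $d=d_i$, they satisfy the $T$-system \cite[Thm. 3.4]{H}
\begin{equation}\label{tsys}
\big[M_i[z,z']\big]\,\big[M_i[z+d,z'+d]\big]=\big[M_i[z,z'+d]\big]\,\big[M_i[z+d,z']\big]+[S].
\end{equation}
Here $S$ is a tensor product of modules $M_j[x,x']$ with $z<x\leqslant z+3$ and $x'\geqslant z'-3$. Its highest $\ell$-weight is that of the left-hand side divided by $A_{i,z+d/2}A_{i,z+3d/2}\cdots A_{i,z'+d/2}$.

\subsection{The meromorphic $R$-matrix}
Gautam, Toledano Laredo and Wendlandt \cite{GTW} constructed generically invertible intertwiners
$$
r_{W,V}(\ve)\colon W(\ve)\ot V\to V\ot W(\ve).
$$
They are meromorphic in $\ve$, holomorphic and invertible for ${\rm Re}\,\ve\gg0$, and natural in $W$ and $V$. They satisfy the cabling identities in both arguments and are compatible with shifts. Nilpotent shifts are allowed, since $r$ is a convergent product of rational functions which are compatible with formal shifts. We usually identify $r_{W,V}(\ve)$ with its Laurent expansion at $0$.

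Let $\gamma_{\mu,\lambda}(\ve)$ be the matrix element of $r_{L(\mu),L(\lambda)}(\ve)$ on the top vectors. It is multiplicative in $\mu$ and in $\lambda$, so it extends to Laurent monomials. We also write $\gamma_{M,\lambda}$ for $\gamma_{\mu,\lambda}$ if $M$ has highest $\ell$-weight $\mu$.

\begin{lem}\label{gamma}
We have $\gamma_{A_{i,s},\lambda}(\ve)=\lambda_i(s+\ve)$. If the Laurent monomial $\lambda$ involves no points to the right of $z$, then $-\ord\gamma_{Y_{i,z},\lambda}$ is the exponent of $Y_{i,z}$ in $\lambda$.
\end{lem}

\begin{proof}
Let $n$ be the top vector of $W=U_{i,s+d_i/2}\ot U_{i,s-d_i/2}$, let $\varphi$ be its $\ell$-weight, and let $n'$ be the residue of $x_i^-(u)n$ at $s$. The vector $n'$ spans the $\ell$-weight space of $\varphi A_{i,s}^{-1}$, which is the top of a composition factor by \eqref{tsys}. Let $v$ be the top vector of $L(\lambda)$. For generic $\ve$, apply the residue of $x_i^-(u)$ at $s+\ve$ to the equality $r(n\ot v)=\gamma_{\varphi,\lambda}\,v\ot n$. By \eqref{cop} and naturality, the components in $v\ot W$ give $\lambda_i(s+\ve)\gamma_{\varphi A_{i,s}^{-1},\lambda}=\gamma_{\varphi,\lambda}$.

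The second assertion holds for large $z$. It follows in general by descending induction, using the first one with $s=z+d_i/2$.
\end{proof}

\subsection{Weyl modules}
For a dominant monomial $\nu=\prod_kY_{i_k,z_k}$, let $O_\nu$ be the ring of power series in variables $\ve_k$ which are symmetric in the variables attached to equal points. The completed global Weyl module $\Delta_\nu$ is the pro-object of $\Cc$ which represents the singular vectors of generalized $\ell$-weight $\nu$. By \cite{CP,Ka,BN}, it has the following properties. Its top weight space is $O_\nu$, on which $\Y^0$ acts by $\prod_kY_{i_k,z_k+\ve_k}$. It is free over $O_\nu$ and generically irreducible. Its special fiber, the local Weyl module $W(\nu)$, has class $\prod_k[U_{i_k,z_k}]$.

Let $\Delta'_\nu$ be the corresponding right module and let $\nabla_\nu=(\Delta_\nu')^*$. Duals of pro-objects are continuous, and extension groups from pro-objects to ind-objects are direct limits.

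Let $\Yd\subset\Y^*$ be the Hopf algebra of matrix coefficients of $\Cc$, and let $\Yd_w$ be that part of it which comes from $\Cc_w$. We filter these algebras by the maximal height of a composition factor. The next lemma is the usual affine highest weight structure; cf. \cite{Kl,Fu}.

\begin{lem}\label{weyl}
\textup{(a)} The graded bimodule associated with $\Yd_w$ is the direct sum of the bimodules $D_\nu=(\Delta_\nu\ot_{O_\nu}\Delta'_\nu)^*$ with $L(\nu)\in\Cc_w$.

\textup{(b)} We have $\Ext^k_{\Cc_w}(\Delta_\mu,\nabla_\nu)=O_\nu^*$ if $\mu=\nu$ and $k=0$. This group vanishes otherwise.

\textup{(c)} Every object of $\Cc_w$ is a subquotient of a sum of tensor products of modules $U_{i,z}(\ve)/\ve^l$ with $(i,z)\in w$.
\end{lem}

\begin{proof}
Let $\nu$ be maximal in a finite order ideal of dominant monomials. Let $B$ be the completion of $\Y$ defined by the corresponding Serre subcategory, and let $e\in B$ be the projector to the $\ell$-weight $\nu$. Then $Be=\Delta_\nu$, $eB=\Delta_\nu'$ and $eBe=O_\nu$. The surjection $\Delta_\nu\ot_{O_\nu}\Delta'_\nu\to BeB$ is injective, because its source is free over $O_\nu$ and its composition with the action on $\Delta_\nu$ is generically bijective. This proves (a).

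It also shows that the idempotent ideal $BeB$ is projective on both sides, so extension groups do not depend on the order ideal. In the ideal generated by $\mu$ and $\nu$, either $\Delta_\mu$ is projective or $\nabla_\nu$ is injective, which gives (b). Finally, $\Delta_\nu$ embeds in $\bigotimes_kU_{i_k,z_k}(\ve_k)$, so (c) follows from (a) by induction on the height.
\end{proof}

\section{Integrable modules at the critical level}\label{sec3}

In this section, we define the modules to be classified and the action of the center on them. The antipode of $\Y$ is denoted by $\mathsf S$.

\begin{defn}\label{crit}
An {\em integrable module at the critical level}, or briefly a {\em critical module}, is a $\Y$-module $X$ which is a union of objects of $\Cc$, together with a right action of $\Yd$ such that
\begin{equation}\label{ayd}
y\,(x\cdot a)=\sum\,(y_{(2)}x)\cdot a\big(\mathsf S^{-1}(y_{(1)})\,-\,y_{(3)}\big),\qquad y\in\Y,\ x\in X,\ a\in\Yd .
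\end{equation}
\end{defn}

\begin{rem}
Relation \eqref{ayd} says that the matrix of coefficients of $W\in\Cc$ defines an intertwiner $X\ot W\to{}^{**}W\ot X$. The double dual is the shift of $W$ by the dual Coxeter number, suitably normalized. Thus \eqref{ayd} is the mixed $RTT$ relation of the double Yangian at the critical level; cf. \cite{JKMY,BK}. Modules of this kind are the anti-Yetter--Drinfeld modules of \cite{HKRS}. They form an abelian version of the horizontal trace of $\Cc$; cf. \cite{CK}.
\end{rem}

The forgetful functor to $\Y$-modules has the exact left adjoint $\VV(V)=V\ot\Yd$. The module $\VV(\CC)=\Yd$ is the {\em vacuum module}.

A $\Y$-map $f\colon W\ot V\to V'\ot W$ has a trace $\Tr f\colon\VV(V)\to\VV(V')$, obtained by contracting $f$ with the matrix coefficients of $W$. In particular, the identity of $W\ot V\ot W$ gives the {\em rotation}
\begin{equation}\label{rot}
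\VV(V\ot W)\to\VV(W\ot V).
\end{equation}
It is an isomorphism, because the matrix of coefficients of $W$ is invertible over $\Yd$.

We shall need extensions as well as morphisms. We regard a module as a bimodule with the trivial right action, and we multiply bimodules by means of the coproduct. For $V,V'\in\Cc_w$, set
$$
H_w^*(V,V')=\varinjlim_P\Ext^*(P\ot V,\,V'\ot P^*).
$$
Here $P$ runs over the images of $\Y$ in $\End W$ for $W\in\Cc_w$. The extensions are taken among finite-dimensional bimodules $B$ such that the left modules $B$ and $B^*$ lie in $\Cc_w$. The product $c'c$ of two classes is the composition
$$
P'\ot P\ot V\xrightarrow{\,c\,}P'\ot V'\ot P^*\xrightarrow{\,c'\,}V''\ot P'^*\ot P^*,
$$
combined with the coproduct of $\Y$ and the product of $\Yd$.

For a bimodule $B$, let $\Ad B$ be the space $B$ with the action $y\cdot b=\sum y_{(2)}b\,\mathsf S^{-1}(y_{(1)})$. The functor $\Ad$ is exact and preserves injective ind-objects. Moreover, $\Hom_\Y(V,\Ad B)=\Hom(\Y\ot V,B)$ and $\Ad(V'\ot\Yd)=\VV(V')$. Therefore,
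$$
H^*(V,V'):=\varinjlim_wH^*_w(V,V')=\Ext^*_{{\rm Ind}\,\Cc}\big(V,\VV(V')\big).
$$
In degree $0$, this is $\Hom(\VV(V),\VV(V'))$ with its usual composition.

For $V,W\in\Cc_w$, define the series
$$
t_W(\ve)=\Tr r_{W,V}(\ve)\in H^0_w(V,V)((\ve)).
$$
The following lemma is the argument of \cite{RS}.

\begin{lem}\label{central}
The series $t_W(\ve)$ is additive and multiplicative in $[W]$. It commutes with all classes in $H^*_w(V,V')$.
\end{lem}

\begin{proof}
The first assertion follows from naturality and cabling. Let $E=\End W(\ve)$. Applying $r(\ve)$ on the left and its inverse on the right gives an isomorphism $E\ot B\cong B\ot E$ over $\CC((\ve))$, natural in the bimodule $B$. For $B=P$, it fixes the image of $1\in\Y$. Dually, for $B=P^*$ it respects the maps to $\Yd$. By cabling, it carries the composition defining $t_Wc$ to the one defining $c\,t_W$. Clearing denominators, we get $\ve^N(t_Wc-c\,t_W)=0$ for some $N$, and the claim follows.
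\end{proof}

Every critical module has a presentation by sums of modules $\VV(V)$. Hence the coefficients of $t_W(\ve)$ act by natural endomorphisms on all critical modules. They play the role of the {\em quantum Feigin--Frenkel center}.

A module has {\em central character} $\chi$ if they act by scalars, through a ring homomorphism $\chi\colon K_0\to\CC((\ve))$. Such a homomorphism is the same as a family of series $\chi_{i,z}=\chi([U_{i,z}])$. Since $\Y$ and $\Yd$ have countable dimension, every irreducible critical module has a central character.

\section{Self-extensions of induced modules}\label{sec4}

Our aim in this section is to describe $H_w^*(L,L)$ for a simple module $L$. We compute a localization of this algebra, and we then show that extending $w$ to the right only adds free generators.

\subsection{Truncation}
Fix a window $w=[a,b]$. For $X\in\Cc_w$, let $X^\tc$ be the sum of the generalized $\ell$-weight spaces whose $\ell$-weights involve only points of $w$. This functor is exact and faithful, since it keeps the top of each simple module.

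We call $(i,s)$ {\em inner} if $s+d_i/2\leqslant b$, and {\em outer} otherwise. An $\ell$-weight $\nu\prod A_{i,s}^{-1}$ of $L(\nu)$ occurs in the truncation exactly when all the $(i,s)$ are inner. Let $e$ and $f$ stand for the principal parts of the $x_i^+(u)$ and $x_i^-(u)$ at the inner $(i,s)$. They preserve $X^\tc$.

The outer principal parts of $x_i^+(u)$ vanish on $X^\tc$. Those of $x_i^-(u)$ take values in the complementary $\ell$-weight spaces, whose sum is stable under all $x_j^-(u)$. By the triangular decomposition of $\Y$, we obtain:
\begin{itemize}
\item[$(*)$] A $\Y^0$-submodule of $X^\tc$ which is stable under $e$ and $f$ is the truncation of the $\Y$-submodule it generates.
\end{itemize}

We call $M\in\Cc_w$ {\em small} if $e=f=0$ on $M^\tc$. We call $M_i[z,z']\in\Cc_w$ {\em terminal} if $z'\leqslant b<z'+d_i$. Let $K$ be the tensor product of all terminal modules, and write $K^n=K^{\ot n}$. We regard $\Y^0$ as a Hopf algebra in which the $\xi_i(u)$ are group-like.

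\begin{lem}\label{small}
\textup{(a)} Terminal modules are small and have one-dimensional truncation.

\textup{(b)} For $M$ small and $X\in\Cc_w$, the truncations of $X\ot M$ and $M\ot X$ are naturally isomorphic to $X^\tc\ot M^\tc$ as $\Y^0$-modules.

\textup{(c)} Small modules are closed under tensor products. Truncation embeds them fully into the $\Y^0$-modules, and its image is closed under subquotients.

\textup{(d)} For $X\in\Cc_w$ and large $n$, we have $f=0$ on $(X\ot K^n)^\tc$, and $K^n\ot X\ot K^n$ is small.

\textup{(e)} Let $V\in\Cc_w$ be a highest $\ell$-weight module with top vector $v$, and let $M$ be small. Then $M\ot V$ is generated by $M^\tc\ot v$. There is a unique intertwiner
$$
R_{M,V}(\ve)\colon M(\ve)\ot V\to V\ot M(\ve)
$$
over $\CC[[\ve]]$ such that $m\ot v\mapsto v\ot m$ for $m\in M^\tc$.
\end{lem}

\begin{proof}
On the top vector of a simple module, $x_j^-(u)$ has poles only where $\xi_j(u)$ does, since any other principal part would be a singular vector. For a terminal module, the only such pole is $(i,z'+d_i/2)$, which is outer. Hence (a) follows from $(*)$.

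If $M$ is small, then $M^\tc$ consists of singular vectors, and $\xi_i(u)=1+[x_{i,0}^+,x_i^-(u)]$ has no inner poles on it. By \eqref{cop} and a dimension count, $(X\ot M)^\tc=X^\tc\ot M^\tc$. On this space, $e$ acts as it does on $X^\tc$, and $f$ is given by the inner principal parts of $x_i^-(u)\ot\xi_i(u)$. By duality, the same holds for $M\ot X$ with the roles of $e$ and $f$ exchanged. This proves (b) and the first part of (c). The rest of (c) follows by applying $(*)$ to submodules and to graphs of $\Y^0$-maps.

Suppose that $e$ or $f$ at $(i,s)$ is nonzero on $X^\tc$. Then $(i,s+d_i/2)\in w$, and the $\ell$-weight of the terminal module which starts at this point vanishes at $s$. This gives (d).

On $(M\ot V)^\tc$, the operators $f$ act through $V^\tc$, so $M^\tc\ot v$ generates $M\ot V$. The map $r_{M,V}(\ve)$ acts on $M^\tc\ot v$ by an invertible $\Y^0$-endomorphism of $M^\tc$ over $\CC((\ve))$. By (c), this endomorphism extends to $M$, and we divide $r_{M,V}(\ve)$ by it. The result has no pole, since its leading polar coefficient would be an intertwiner which annihilates the generators.
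\end{proof}

We write $R_{M,V}=R_{M,V}(0)$. By uniqueness, it is natural and multiplicative in $M$. If $V$ has highest $\ell$-weight $\lambda$ and $M$ is a tensor product of terminal modules, then
$$
q_M(\ve):=\gamma_{M,\lambda}(\ve)^{-1}\,t_M(\ve)=\Tr R_{M,V}(\ve)
$$
is regular on $\VV(V)$.

\begin{kor}\label{ordered}
The module $W(\nu)$ is the tensor product of its fundamental factors $U_{i,z}$, in weakly decreasing order of $z$. If a window $w'$ lies strictly to the right of $w$, then $r_{X,V}(\ve)$ is regular for all $X\in\Cc_{w'}$ and $V\in\Cc_w$.
\end{kor}

\begin{proof}
The module $U_{i,z}$ is terminal for $b=z$. By Lemma \ref{small}(e), the ordered product is generated by its top vector, and it has the dimension of $W(\nu)$. For fundamental modules, the second assertion follows from Lemmas \ref{small}(e) and \ref{gamma}. The general case follows from Lemma \ref{weyl}(c).
\end{proof}

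\subsection{Localization at the terminal transfer matrices}
Expanding the character $Y_{i,z+\ve}$ of $\Y^0$ in $\ve$ gives a group-like series $y_{i,z}(\ve)$ with coefficients in $(\Y^0)^*$. These coefficients are algebraically independent. Indeed, the characters $Y_{i,z}$ are multiplicatively independent, and the higher coefficients of their logarithms are linearly independent.

Let $\Oc$ be the Hopf algebra generated by the coefficients of $y_{i,z}(\ve)^{\pm1}$ for $(i,z)\in w$. It is the coordinate ring of the commutative group
$$
\TT=\prod_{(i,z)\in w}\CC[[\ve]]^\times .
$$
The truncation of a small module is a sum of $O_\nu$-modules. Hence the matrix coefficients of these truncations form a subbialgebra $\Oc^+\subset\Oc$. Let $\kappa\in\Oc^+$ be the character of $K^\tc$. The modules $M(\ve)/\ve^l$ with $M$ terminal are small, and they show that $\Oc=\Oc^+[\kappa^{-1}]$.

By Lemma \ref{small}, small modules are equivalent to finite-dimensional $\Oc^+$-comodules, and every $X^\tc$ is an $\Oc$-comodule. The same holds for bimodules, which we truncate on both sides. Thus any finite diagram of finite-dimensional $\Oc$-bicomodules lifts to small bimodules after a twist by a power of $\kappa$.

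Fix $L=L(\lambda)\in\Cc_w$ with top vector $v$. Put $H_w^*=H_w^*(L,L)$ and $q=q_K(0)$.

\begin{pro}\label{abel}
There is an isomorphism
$$
H_w^*[q^{-1}]\cong\Oc\ot H^*(\TT,\CC).
$$
In degree $0$ it is an isomorphism of algebras, and it is linear over these algebras. For terminal $M=M_i[z,z']$, it maps $q_M(\ve)$ to $y_{i,z}(\ve)\,y_{i,z+d_i}(\ve)\cdots y_{i,z'}(\ve)$.
\end{pro}

\begin{proof}
Let $H^*_{\rm sm}=\varinjlim\Ext^*(P,P^*)$, where only small bimodules are used. It is an algebra under the product of Section \ref{sec3}. By the preceding discussion, $H^*_{\rm sm}[\kappa^{-1}]$ is the analogous limit for $\Oc$-bicomodules. This limit is the cohomology of $\TT$ with coefficients in the conjugation module $\Oc$. Since $\TT$ is commutative, it equals $\Oc\ot H^*(\TT,\CC)$. Define
$$
\beta\colon H^*_{\rm sm}\to H_w^*,\qquad\beta(c)=R_{P^*,L}\circ(c\ot1).
$$
This is an algebra homomorphism, because $R$ is natural and multiplicative. It maps the character of $M(\ve)$ to $q_M(\ve)$, so $\beta(\kappa)=q$. We show that it becomes bijective after localization.

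{\em Injectivity.} Let $c\in H_w^k$ be represented by a Yoneda extension $\zeta$ from $P\ot L$ to $L\ot P^*$. By \eqref{cop} and its dual, we have maps of $\Y^0$-bimodules
\begin{equation}\label{top}
P^\tc\ot v\hookrightarrow(P\ot L)^\tc,\qquad(L\ot P^*)^\tc\twoheadrightarrow v\ot(P^*)^\tc .
\end{equation}
Pull back and push out $\zeta^\tc$ along these maps, and remove the twist by $\lambda$. We obtain an extension $\zeta_0$ of $\Oc$-bicomodules from $P^\tc$ to $(P^*)^\tc$. The component of $1$ gives a bimodule map $\Y^0\to P^\tc$, and dually we have $(P^*)^\tc\to\Oc$. Hence $\zeta_0$ defines a class $\alpha(c)\in H^k_{\rm sm}[\kappa^{-1}]$. By the normalization of $R$, the composition $\alpha\beta$ is the localization map. So $\beta$ is injective after localization.

{\em Surjectivity.} We prove that $q^nc\,q^n$ lies in the image of $\beta$ for large $n$. This suffices, because $q$ is central.

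For a small bimodule $B$, let $B^\lambda$ be the image of $R_{B,L}$. We call $B$ {\em tight} if the truncation of $B^\lambda$ is $v\ot B^\tc$. The functor $B\mapsto B^\lambda$ preserves exact sequences of tight bimodules. Put $E=\End K^n$. By Lemma \ref{small}(d) and (e), $E$ is tight for large $n$. Then $B\ot E$ is tight for every small $B$.

Let $\Theta(B)=E\ot B\ot E$. The class $q^nc\,q^n$ is given by the composition
\begin{equation}\label{sandwich}
\Theta(P)\ot L\xrightarrow{1\ot1\ot R_{E,L}}\Theta(P\ot L)\xrightarrow{\Theta(\zeta)}\Theta(L\ot P^*)[k]\xrightarrow{R_{E,L}\ot1\ot1}L\ot\Theta(P^*)[k].
\end{equation}
Choose $n$ so large that all terms of $\Theta(\zeta)$ are small, and that $\kappa^{2n}\zeta_0$ lifts to an extension $\zeta_1$ from $\Theta(P)$ to $\Theta(P^*)$ with tight terms.

The first arrow of \eqref{sandwich} factors through $E\ot P\ot E^\lambda=\Theta(P)^\lambda$. On truncations, the resulting map $\Theta(P)^\lambda\to\Theta(P\ot L)$ is the first map of \eqref{top}, twisted by $\kappa^{2n}$. Dually, the last arrow factors through $\Theta(P^*)^\lambda$ and induces the second map of \eqref{top}. Thus \eqref{sandwich} equals
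$$
\Theta(P)\ot L\to\Theta(P)^\lambda\to\Theta(P^*)^\lambda[k]\to L\ot\Theta(P^*)[k],
$$
where the middle arrow is an extension of small bimodules with truncation $v\ot\kappa^{2n}\zeta_0$. By Lemma \ref{small}(c), this extension is $\zeta_1^\lambda$. The factorization $B\ot L\to B^\lambda\to L\ot B$ of $R_{B,L}$ is natural in $B$, so the composition is $\beta(\zeta_1)$.
\end{proof}

Let $Z_w\subset H_w^0$ be the subalgebra generated by the coefficients of the series $t_W(\ve)$ with $W\in\Cc_w$.

\begin{kor}\label{qchar}
We have $Z_w[q^{-1}]=H_w^0[q^{-1}]=\Oc$. For $W\in\Cc_w$, the series $t_W(\ve)\in\Oc((\ve))$ is the $q$-character of $W^\tc$ evaluated at $Y_{i,z}=\gamma_{Y_{i,z},\lambda}(\ve)\,y_{i,z}(\ve)$.
\end{kor}

\begin{proof}
The coefficients of the $q_M(\ve)$, together with $q^{-1}$, generate $\Oc$. The formula holds for terminal modules, and both of its sides are ring homomorphisms on $K_0(\Cc_w)$. The truncated $q$-character is injective on this ring. Hence each class becomes a polynomial in the terminal classes after multiplication by a power of $[K]$.
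\end{proof}

\subsection{Extending the window}
Let $w^+=[a,b^+]$ with $b^+>b$. We call the points of $w'=w^+\setminus w$ {\em far}, and we put $\Omega^*=H^*_{w'}(\CC,\CC)$. For $V\in\Cc_w$, Corollary \ref{ordered} gives an algebra homomorphism
$$
\Omega^*\to H^*_{w^+}(V,V),\qquad\omega\mapsto\omega_V=r_{P^*,V}(0)\circ(\omega\ot1).
$$
It preserves the series $t_U(\ve)$ of the far fundamental modules $U$, and these series are regular.

\begin{pro}\label{far}
The algebra $\Omega^0$ is freely generated by the Taylor coefficients of these series, and $\Omega^*$ is a free $\Omega^0$-module. For $V,V'\in\Cc_w$, the map
$$
H_w^*(V,V')\ot\Omega^*\to H^*_{w^+}(V,V'),\qquad c\ot\omega\mapsto c\,\omega_V,
$$
is bijective.
\end{pro}

\begin{proof}
We use the height filtration of Lemma \ref{weyl}(a), which is multiplicative. The piece $D_\nu$ contributes $G_\nu(V,V')=\varinjlim\Ext^*(P\ot V,V'\ot D_\nu)$.

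The Koszul complex of the diagonal of $O_\nu$ is a finite resolution of $D_\nu$ by sums of copies of the external product $\nabla_\nu\boxtimes\Delta_\nu^*$. Each copy contributes $\Ext^*(\Delta_\nu\ot V,V'\ot\nabla_\nu)$. So, by Lemma \ref{weyl}(b), restriction to the top weight spaces identifies $G_\nu(\CC,\CC)$ with the Hochschild cohomology of $O_\nu$ with coefficients in $O_\nu^*$. This is the dual of the space of differential forms of $O_\nu$. The product is dual to the pullback along $O_{\nu\nu'}\to O_\nu\,\widehat\ot\,O_{\nu'}$.

By Solomon's theorem \cite{So}, the differential forms of a ring of symmetric functions are the symmetric forms. Hence $\bigoplus_\nu G_\nu(\CC,\CC)$ is the free graded commutative algebra on the spaces $G_{Y_{i,z}}(\CC,\CC)$. For far $(i,z)$, the elements of these spaces lift to $\Omega^*$, by the Morita equivalence between $\CC[[\ve]]$ and $\End_{\CC[[\ve]]}U_{i,z}(\ve)$. In degree $0$, the lifts are the coefficients of $t_{U_{i,z}}(\ve)$. Thus the ordered monomials in the lifts form a basis of $\Omega^*$, which proves the first assertion.

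For the second assertion, by induction on the height and the five lemma, it suffices to show that
$$
G_\mu(V,V')\ot G_\nu(\CC,\CC)\to G_{\mu\nu}(V,V')
$$
is bijective for $\mu$ in $w$ and $\nu$ in $w'$. Corollary \ref{ordered} and Nakayama's lemma give $\Delta_{\mu\nu}=\Delta_\nu\ot\Delta_\mu$, and dually $\nabla_{\mu\nu}=\nabla_\mu\ot\nabla_\nu$. By Lemma \ref{gamma}, the canonical map $\Delta_{\mu\nu}\to\Delta_\mu\ot\Delta_\nu$ equals $r(0)$ up to a unit of $O_{\mu\nu}$. Since $O_{\mu\nu}=O_\mu\,\widehat\ot\,O_\nu$, the product extends to the Koszul resolutions. On their terms, it is given, up to that unit, by
$$
\Ext^*_{\Cc_w}(X,X')\ot\Hom(\Delta_\nu,\nabla_\nu)\to\Ext^*_{\Cc_{w^+}}(\Delta_\nu\ot X,X'\ot\nabla_\nu),\quad g\ot g'\mapsto(g\ot g')\,r_{\Delta_\nu,X}(0),
$$
with $X=\Delta_\mu\ot V$ and $X'=V'\ot\nabla_\mu$.

The last map is a morphism of cohomological functors in $X$ and in $X'$. By Lemma \ref{weyl}(b), it is bijective for $X=\Delta_{\mu_1}$ and $X'=\nabla_{\mu_2}$. Each $W(\mu_1)$ has a finite Koszul resolution by copies of $\Delta_{\mu_1}$, and similarly for the duals. By induction on the height, the map is bijective for all $X,X'\in\Cc_w$. Passing to limits completes the proof.
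\end{proof}

\section{Conductors of central characters}\label{sec5}

In this section, we show that the orders of the Kirillov--Reshetikhin transfer matrices determine the lowest $\Y$-submodule of a critical module. These transfer matrices may vanish accidentally, so we treat the points to the right of some $b$ as indeterminates.

Let $k\supset\CC$ be a field and let $\chi\colon K_0\to k((\ve))$ be a ring homomorphism. Fix $b\in\frac12\ZZ$. Write a class as $[M]=\sum_m[M]_m\,m$, where $m$ runs over the monomials in the $[U_{i,z}]$ with $z>b$, and $[M]_m$ is a polynomial in the remaining generators. Put
$$
v_b(M)=\min_m\,\ord\chi([M]_m).
$$
By Gauss's lemma, $v_b$ is a valuation on $K_0$ with values in $\ZZ\cup\{\infty\}$.

\begin{defn}
We say that $\chi$ is {\em adapted} to a dominant monomial $\lambda$ if
\begin{equation}\label{adapted}
v_b(M)=\ord\gamma_{M,\lambda}\qquad\text{for }M=M_i[z,z']\text{ and all sufficiently large }z'.
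\end{equation}
This is required for all points $(i,z)$ and all $b$ such that $\lambda$ involves no points to the right of $b$.
\end{defn}

There is at most one such $\lambda$. Indeed, if $\lambda\neq\mu$ and $(i,z)$ is a rightmost point of $\lambda\mu^{-1}$, then $\ord\gamma_{M,\lambda}\neq\ord\gamma_{M,\mu}$ by Lemma \ref{gamma}.

We make two observations for $b$ as in the definition and $z'\geqslant b$. First, $q_M(\ve)$ is regular on $\VV(W(\lambda))$. By Proposition \ref{far}, so is each series
$$
q_{M,m}(\ve)=\gamma_{M,\lambda}(\ve)^{-1}\,t_{[M]_m}(\ve).
$$
Second, we have
\begin{equation}\label{mono}
v_b\big(M_i[z,z'+d_i]\big)\leqslant v_b\big(M_i[z,z']\big),
\end{equation}
while the corresponding orders of $\gamma$ are equal. To prove \eqref{mono}, let $U=U_{i,z'+d_i}$. Every dominant $\ell$-weight of $M_i[z,z']\ot U$ other than the top one contains the factor $A^{-1}_{i,z'+d_i/2}$. So neither it nor any smaller dominant monomial contains $Y_{i,z'+d_i}$. Hence the coefficient of $[U]$ in $[M_i[z,z'+d_i]]$ is $[M_i[z,z']]$.

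\begin{pro}\label{lowest}
Let a commutative algebra $R$ act by endomorphisms on a nonzero critical module $X$, and suppose that the series $t_W(\ve)$ act through a homomorphism $K_0\to R((\ve))$. Let $g\colon L(\lambda)\to X$ be a nonzero $\Y$-map with $\lambda$ of minimal height. Let $\mathfrak p\subset R$ be a prime ideal which is minimal over the annihilator of $g$, and let $k$ be its residue field. Then the induced homomorphism $\chi\colon K_0\to k((\ve))$ is adapted to $\lambda$.
\end{pro}

\begin{proof}
We may localize $R$ and $X$ at $\mathfrak p$. Then each element of $\mathfrak p$ has a power which annihilates $g$. The polar coefficients of the $q_{M,m}(\ve)$ annihilate $g$, so they lie in $\mathfrak p$. Hence $v_b(M)\geqslant\ord\gamma_{M,\lambda}$.

We prove \eqref{adapted} by descending induction on $z$. For $z>b$, both sides are zero. Let $z\leqslant b$ and $d=d_i$.

{\em Case 1: $Y_{i,z}$ does not occur in $\lambda$.} By Lemma \ref{gamma}, the normalizing factors of the three terms of \eqref{tsys} differ at most by
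$$
\lambda_i(z+d/2+\ve)\,\lambda_i(z+3d/2+\ve)\cdots\lambda_i(z'+d/2+\ve).
$$
This product telescopes and has order zero. By induction, $v_b(S)=\ord\gamma_{S,\lambda}$ for large $z'$. So \eqref{tsys} forces the equality \eqref{adapted} for $M_i[z,z']$ or for $M_i[z,z'+d]$. By \eqref{mono}, it holds for all larger ends.

{\em Case 2: $Y_{i,z}$ occurs in $\lambda$.} Put $U=U_{i,z}$, $M=M_i[z,z']$, $M'=M_i[z+d,z']$ and $W=W(\lambda)$. Some cyclic permutation of the fundamental factors of $W$ has the form $T=U\ot V_0$. There are maps
$$
\iota\colon W\to T,\qquad\iota'\colon W\to V_0\ot U
$$
which preserve the top vectors. All composition factors of their cokernels have smaller height than $\lambda$. Hence both maps induce injections on $\Hom_\Y(-,X)$. Let $\theta\colon\VV(W)\to\VV(T)$ be $\iota'$ followed by the rotation \eqref{rot}. We claim that
\begin{equation}\label{key}
\theta\,q_{M'}(0)=\iota\,q_M(0)\qquad\text{in }H^0(W,T).
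\end{equation}

The left-hand side is the trace over $U\ot M'$ of the composition
$$
U\ot M'\ot W\xrightarrow{\,R_{M',W}\,}U\ot W\ot M'\xrightarrow{\,\iota'\,}T\ot U\ot M'.
$$
Since $M'\ot W$ is generated by its top vector, the image lies in $T\ot N$, where $N\subset U\ot M'$ is generated by the top vector. The module $U\ot M'$ is dual to the highest $\ell$-weight module $M'\ot U$, so $N\cong M$. Therefore the trace equals that of the restriction $M\ot W\to T\ot M$. This restriction preserves the top vectors, so it is $(\iota\ot1)R_{M,W}$ by Lemma \ref{small}(e). This proves \eqref{key}.

By Proposition \ref{far}, we may compare the coefficients of the far monomials in \eqref{key}. Thus $\theta\,q_{M',m}(0)=\iota\,q_{M,m}(0)$ for all $m$.

Suppose that all $q_{M,m}(0)$ lie in $\mathfrak p$. They generate a finitely generated ideal, a power of which annihilates $g$. So they annihilate a common nonzero element of $\Hom_\Y(W,X)$. By \eqref{rot}, they also annihilate a nonzero element $g'$ of $\Hom_\Y(T,X)$. Composition with $\theta$ is injective on this space, so all $q_{M',m}(0)$ annihilate $g'$. But one of them is invertible for large $z'$, by induction. This contradiction proves \eqref{adapted}.
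\end{proof}

\section{Irreducible modules and unramified difference opers}\label{sec6}

In this section, we prove the classification. Fix $L=L(\lambda)$ and put $\VV=\VV(L)$ and $H^*=H^*(L,L)$. Let $Z=\bigcup_wZ_w$ be the image of the center in $\End\VV$.

In the next three statements, $\chi\colon K_0\to\CC((\ve))$ is adapted to $\lambda$ and comes from a character of $Z$, also denoted by $\chi$. We write $R$ for the localization of $Z$ at this character and $\CC_\chi$ for its residue field.

Let $w=[a,b]$ contain the points of $\lambda$. By Proposition \ref{far}, $Z_{w^+}=Z_w\ot\Omega^0$. By \eqref{adapted}, if $b^+$ is large, then $\chi|_{Z_w}$ maps each terminal element $q_M(0)$ of $w^+$ to a nonzero polynomial in $\Omega^0$. Consequently:
\begin{itemize}
\item[$(**)$] For large $b^+$, the character $\chi|_{Z_w}$ extends to a character $\chi^+$ of $Z_{w^+}$ which does not vanish on the element $q$ of $w^+$.
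\end{itemize}
The character $\chi^+$ need not agree with $\chi$ at the far points.

\begin{lem}\label{flat}
We have $H^0\ot_ZR=R$, and $H^*\ot_ZR$ is flat over $R$. Every finitely presented $R$-module has finite flat dimension.
\end{lem}

\begin{proof}
Let $w_1=[a_1,b]\subset w=[a,b]$ be windows containing the points of $\lambda$, and choose $\chi^+$ as in $(**)$. Let $R_w$ be the localization of $Z_w$ at $\chi$, and let $R_w^+$ be that of $Z_{w^+}$ at $\chi^+$. Define $R_{w_1}$ and $R_{w_1}^+$ in the same way. By Proposition \ref{far}, the maps $R_w\to R_w^+$ and $R_{w_1}\to R^+_{w_1}$ are faithfully flat.

By Proposition \ref{abel} and Corollary \ref{qchar}, the ring $R_w^+$ is a localization of a polynomial ring and is flat over $R_{w_1}^+$. Moreover, the localization of $H^*_{w^+}$ at $\chi^+$ is free over $R_w^+$, and equals $R_w^+$ in degree $0$. By Proposition \ref{far}, it contains $H_w^*\ot_{Z_w}R_w^+$ as a direct summand.

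Faithfully flat descent now gives three conclusions. First, $H^0_w\ot_{Z_w}R_w=R_w$. Second, $H_w^*\ot_{Z_w}R_w$ is flat over $R_{w_1}$. Third, finitely presented modules over $R_{w_1}$, or over a localized polynomial extension of it, have finite flat dimension.

Now let $a\to-\infty$, and adjoin all the points to the right of $b$ by Proposition \ref{far}. This gives the first two assertions. Every finitely presented $R$-module comes by flat base change from a localized polynomial extension of some $R_{w_1}$, which gives the last one.
\end{proof}

\begin{pro}\label{fibers}
The module $\VV\ot_ZR$ is flat over $R$. For every $R$-module $N$, we have
\begin{equation}\label{base}
\Ext^*_{{\rm Ind}\,\Cc}(L,\VV\ot_ZN)=H^*\ot_ZN,
\end{equation}
and every critical submodule of $\VV\ot_ZN$ has the form $\VV\ot_ZN'$ with $N'\subset N$. In particular, $\VV_\chi=\VV\ot_Z\CC_\chi$ is irreducible.
\end{pro}

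\begin{proof}
We first note that every nonzero critical module on which the center acts through $R$ contains $L$. Indeed, the series $q_{M,m}(\ve)$ are regular over $R$, and for large $z'$ one of them has an invertible constant term. So the character attached to any prime of $R$ is adapted to $\lambda$. By Proposition \ref{lowest}, a simple $\Y$-submodule of minimal height must be $L$.

Let $N$ be finitely presented, with a finite flat resolution $F_\bullet$ over $R$. The functor $\Ext^*(L,-)$ commutes with direct limits, and flat modules are direct limits of free ones. So \eqref{base} holds for each $F_j$. By Lemma \ref{flat}, the hyperextension groups from $L$ to $\VV\ot_ZF_\bullet$ are $H^*\ot_ZN$. In particular, they vanish in negative degrees.

Suppose that $\Tor^R_j(\VV\ot_ZR,N)\neq0$ for some $j>0$, and take the largest such $j$. This module contains $L$, which gives a nonzero hyperextension of degree $-j$, a contradiction. Hence $\VV\ot_ZR$ is flat and \eqref{base} holds for $N$. It follows for all modules by passing to direct limits. In degree $0$, it says that $\Hom_\Y(L,\VV\ot_ZN)=N$.

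Finally, let $X\subset\VV\ot_ZN$ be a submodule, and put $N'=\Hom_\Y(L,X)\subset N$. The module $X/(\VV\ot_ZN')$ embeds in $\VV\ot_Z(N/N')$. Any map from $L$ to it lifts to an element of $N$, and this element lies in $N'$. So the quotient does not contain $L$, and it is zero.
\end{proof}

\begin{pro}\label{split}
Every critical module with central character $\chi$ is a direct sum of copies of $\VV_\chi$.
\end{pro}

\begin{proof}
The submodule generated by all copies of $L$ is such a direct sum. Suppose that it is proper. Then the quotient contains a copy of $L$ which does not lift. Passing to a subquotient, we obtain an extension
$$
0\to\VV_\chi\to X\to\VV_\chi\to0
$$
with central character $\chi$, whose restriction to $L$ does not split. By \eqref{base}, its class is represented by some $c\in H^1$ with nonzero image in $H^1\ot_Z\CC_\chi$.

The class $c$ defines an extension $0\to\VV\to\EE_c\to\VV\to0$ of critical modules. A central operator $p$ which vanishes on $\VV$ acts on $\EE_c$ through an element $\langle p,c\rangle\in H^0$, and this element is $Z$-linear in $c$. There is a map $\EE_c\to X$ which extends $\VV\to\VV_\chi$. Hence $\chi\langle p,c\rangle=0$ whenever $p$ vanishes on $X$ as well.

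Choose $w=[a,b]$ so that $c\in H^1_w$ and $\EE_c$ is generated by objects of $\Cc_w$. Take $w^+$ and $\chi^+$ as in $(**)$, and let $M$ be terminal in $w^+$. If $p$ is a polar coefficient of $q_{M,m}(\ve)$, then $\langle p,c\rangle$ lies in $H_w^0$ and is annihilated by $\chi$. The far series $t_U(\ve)$ are regular on $\EE_c$ by Corollary \ref{ordered}. Therefore,
\begin{equation}\label{vanish}
\chi^+\langle p,c\rangle=0\qquad\text{for all polar coefficients $p$ of $q_M(\ve)$.}
\end{equation}
By Proposition \ref{far}, the image of $c$ in $H^1_{w^+}\ot\CC_{\chi^+}$ is nonzero.

We now work in the window $w^+$. After multiplying $c$ by a power of $q$, we may write $c=\beta(c_1)$, where $c_1$ is an extension $0\to P^*\to B\to P\to0$ of small bimodules. The space $H^1(\TT,\CC)$ of additive characters has a basis formed by the coefficients $\ell_{j,x,k}$ of $\delta^k$, $k\geqslant1$, in $\log y_{j,x}(\delta)$. Thus
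$$
c_1=\sum a_{j,x,k}\,\ell_{j,x,k},\qquad a_{j,x,k}\in\Oc,
$$
and some $\chi^+(a_{j,x,k})$ is nonzero.

We compute the polar part of $q_M(\ve)$ on $\EE_c$. For small $N$, the map $r_{M,N}(\ve)$ acts on the truncations by a tensor automorphism. This automorphism is the point $\gamma_M(\ve)\in\TT(\CC((\ve)))$ with coordinates $y_{j,x}(\delta)=\gamma_{M,Y_{j,x}}(\ve-\delta)$. As in Lemma \ref{small}(e), dividing $r_{M,N}(\ve)$ by $\gamma_M(\ve)$ leaves a regular map. Its inverse is regular too, since it is bijective on truncations at $\ve=0$.

The extension of $\Y$-modules which represents $c$ is a submodule of $\Ad(L\ot B)$. By cabling,
$$
\gamma_{M,\lambda}(\ve)^{-1}\,r_{M,\Ad(L\ot B)}(\ve)=\rho(\ve)\,\Gamma(\ve),
$$
where $\rho(\ve)$ is regular and natural in $B$, and $\Gamma(\ve)$ is conjugation by $\gamma_M(\ve)$ on $B$. This conjugation is trivial on $P$ and on $P^*$. Hence $\Gamma(\ve)-1$ factors through a map $P\to P^*$, which up to sign is the value of the cocycle $c_1$ at $\gamma_M(\ve)$.

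Taking the trace over $M$, we find that the polar part of $q_M(\ve)$ acts on $\EE_c$ through the polar part of
$$
\pm\,q_M(\ve)\sum a_{j,x,k}\,\ell_{j,x,k}\big(\gamma_M(\ve)\big).
$$
Here
$$
\ell_{j,x,k}\big(\gamma_M(\ve)\big)=-\frac{\ord\gamma_{M,Y_{j,x}}}{k\,\ve^k}+\text{regular terms}.
$$
The series $\chi^+(q_M(\ve))$ is a unit of $\CC[[\ve]]$. So \eqref{vanish} gives
$$
\sum_{(j,x)\in w^+}\chi^+(a_{j,x,k})\,\ord\gamma_{M,Y_{j,x}}=0\qquad\text{for all $k$ and all terminal $M$.}
$$
The highest $\ell$-weights of the terminal modules generate the same group as the $Y_{i,z}$ with $(i,z)\in w^+$. By Lemma \ref{gamma}, the matrix $(\ord\gamma_{Y_{i,z},Y_{j,x}})$ is triangular with $-1$ on the diagonal. Hence all $\chi^+(a_{j,x,k})$ vanish, a contradiction.
\end{proof}

\begin{defn}
A homomorphism $\chi\colon K_0\to\CC((\ve))$ is an {\em unramified difference oper of conductor} $\lambda$ if, for every finite set of points $(i,z)$, there are series $y_{j,x}(\ve)\in\CC[[\ve]]^\times$ such that \eqref{miura} holds on this set.
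\end{defn}

Any $\lambda$ and any family of units $y_{j,x}(\ve)$ define such an oper. For $\g=\mathfrak{sl}_2$, we have $\chi_q(U_z)=Y_z+Y_{z+1}^{-1}$. With $Y_z=Q_z/Q_{z+1}$, equation \eqref{miura} becomes Baxter's equation $Q_z+Q_{z+2}=\chi_zQ_{z+1}$, and $\lambda$ prescribes the orders of the ratios $Q_z/Q_{z+1}$.

\begin{thm}\label{main}
Let $\g$ be any simple Lie algebra and let $\chi\colon K_0\to\CC((\ve))$ be a ring homomorphism. A nonzero critical module with central character $\chi$ exists if and only if $\chi$ is an unramified difference oper. In this case:
\begin{enumerate}
\item[(a)] The conductor $\lambda$ of $\chi$ is unique.
\item[(b)] The largest quotient $\VV_\chi$ of $\VV(L(\lambda))$ with central character $\chi$ is irreducible. Its only simple $\Y$-submodule of minimal height is $L(\lambda)$, and $\dim\Hom_\Y(L(\lambda),\VV_\chi)=1$.
\item[(c)] Every critical module with central character $\chi$ is a direct sum of copies of $\VV_\chi$.
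\end{enumerate}
Thus $\chi\mapsto\VV_\chi$ is a bijection from the unramified difference opers to the isomorphism classes of irreducible critical modules.
\end{thm}

\begin{proof}
Let $X\neq0$ have central character $\chi$, and let $L(\lambda)\subset X$ have minimal height. Then $\chi$ comes from a character of the algebra $Z$ attached to $\lambda$, and it is adapted to $\lambda$ by Proposition \ref{lowest}. Given finitely many fundamental modules, choose a window $w$ which contains the points of $\lambda$ and of their $q$-characters. The character $\chi^+$ of $(**)$ is a point of the group $\TT$ of $w^+$, and Corollary \ref{qchar} gives \eqref{miura}. So $\chi$ is unramified of conductor $\lambda$.

Conversely, let $\chi$ be unramified of conductor $\lambda$. By Corollary \ref{qchar}, on any finite set of points $\chi$ agrees with a character $\chi_1$ of $Z_w[q^{-1}]$, for any sufficiently large $w$. Each relation in $Z$ involves finitely many points, so $\chi$ comes from a character of $Z$. In particular, $v_b(M)\geqslant\ord\gamma_{M,\lambda}$ in \eqref{adapted}.

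Now fix $b$ and $(i,z)$ with $z\leqslant b$, and let the finite set be $[z,b]$. The terminal module $M$ of $w$ which starts at $(i,z)$ satisfies $\chi_1(q_M(0))\neq0$. Hence some $\chi(q_{M,m}(0))$ is nonzero. Together with \eqref{mono}, this shows that $\chi$ is adapted to $\lambda$. This proves (a). Parts (b) and (c), and with them the existence of a nonzero module, follow from Propositions \ref{lowest}, \ref{fibers} and \ref{split}.
\end{proof}

The case $\lambda=1$ describes the vacuum module completely.

\begin{kor}\label{vacuum}
The algebra $\mathfrak z=\End\VV(\CC)$ is freely generated by the Taylor coefficients of the series $t_{U_{i,z}}(\ve)$. The vacuum module is flat over $\mathfrak z$, and $J\mapsto J\,\VV(\CC)$ is a bijection from the ideals of $\mathfrak z$ to the critical submodules of $\VV(\CC)$. In particular, every family of power series $\chi_{i,z}(\ve)$ is an unramified difference oper of conductor $1$.
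\end{kor}

\begin{proof}
The first assertion is contained in Proposition \ref{far}. For $\lambda=1$, only Case 1 of the proof of Proposition \ref{lowest} occurs, and it uses only the regularity of $\chi$. So every character of $\mathfrak z$ is adapted to $1$. Since $\mathfrak z$ has countable dimension, all its maximal ideals are kernels of characters. It remains to apply Proposition \ref{fibers} at each of them.
\end{proof}

\begin{rem}
The first assertion of Corollary \ref{vacuum} is the counterpart at $h=1$ of the descriptions of the $h$-adic center in \cite{JKMY,BJK}. The remaining assertions correspond to results of \cite{FG1}, and Theorem \ref{main} corresponds to the fiberwise form of the main theorem of \cite{FG2}. That paper also glues the fibers into an equivalence with sheaves on an ind-scheme of opers. Proposition \ref{fibers} treats families of a fixed conductor, but we do not prove a gluing statement across different conductors.
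\end{rem}

\end{document}
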